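\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Local and global stability of gapless superfluidity in cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the mean field free energy of an asymmetric Fermi gas with contact
attraction, without expanding in derivatives of the condensate. We prove that a
gapless state is unstable whenever the average chemical potential is nonnegative,
which excludes two Fermi surfaces at every coupling. In the rest of the phase
diagram, a positive Higgs mass term implies linear stability at all wavelengths.
In an explicit window on the BEC side, which contains every partial polarization,
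we prove that the uniform gapless superfluid is the unique global minimum, up to a
phase, among periodic condensates of any shape, period and amplitude. We also
derive a square root law for the growth of the vortex size at the gapless threshold.
\end{abstract}

\noindent{\it Keywords}: BCS-BEC crossover; polarized Fermi gas; gapless
superfluidity; LOFF pairing; global stability.

\section{Introduction}

Trapped fermionic atoms can be paired with a chosen population imbalance and a
chosen interaction strength \cite{Zwierlein,Partridge}. The gas has several ways
to accommodate the excess atoms. It may expel them into a normal region
\cite{Bedaque}, or modulate the condensate in space as in LOFF pairing
\cite{LOFF}. It may also stay uniform, with the excess atoms forming a Fermi sea
inside the superfluid. This is the gapless, or Sarma, state \cite{Sarma,Liu}.

Mean field studies place a gapless phase with one Fermi surface on the BEC side
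of the resonance \cite{Pao,Sheehy,Parish}, and Monte Carlo calculations also find
a polarized superfluid there \cite{Pilati}. The authors of \cite{GSW} reduced the
long wavelength stability conditions to elliptic integrals. All the states with two
Fermi surfaces that they examined were unstable, and they asked for the reason.
Gubankova \cite{Gubankova}, reporting on work with Mannarelli and Sharma
\cite{GMS}, obtained the action of the Goldstone and Higgs modes to second order
in fluctuations and derivatives. There a state is accepted as stable if the
numerically evaluated coefficients are positive and the free energy is below that
of the normal gas. The same work predicts wider vortices in the gapless phase.

These tests leave two questions open. The first concerns finite wave vectors.
A Fermi surface of radius $k$ limits the derivative expansion to $q\ll 2k$, and
$k$ vanishes at the gapless threshold. In gapless quark matter an amplitude
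instability can survive at finite $q$ when it is absent at $q=0$
\cite{Giannakis}. For atoms, the growing modes at finite $q$ were computed
numerically inside the spinodal region \cite{Lamacraft}. The second question
concerns large deformations. Comparison with the normal state, or with selected
LOFF profiles, cannot exclude a first order transition to some other texture.

The rigorous results known to us do not address these questions. For imbalanced
gases, the analysis of the gap equation \cite{FHS} and the recent proof of a first
order transition \cite{LemmRoos} assume translation invariance. Uniformity of the
minimizer has been proved for balanced gases \cite{DGHL}.

In order to go further, we work with the square of the Bogoliubov--de Gennes
Hamiltonian. This answers the first question in the whole phase diagram
(Sec.~3) and the second in an explicit window on the BEC side (Sec.~4). All
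statements refer to the mean field model of \cite{Gubankova,GMS}.

\section{Effective theory for an arbitrary condensate}

The two species move in three dimensions and have equal masses. We set
$\hbar=2m=1$ and write $\mu_{1,2}=\mu\pm h$, with $h=\delta\mu>0$, and
$\xi=p^2-\mu$. The condensate $\Delta(x)$ is a smooth complex function, periodic
on an arbitrary lattice. The quasiparticle Hamiltonian is $H-h$, where
\begin{equation}
H=\begin{pmatrix}\xi&\Delta(x)\\ \Delta^*(x)&-\xi\end{pmatrix}.
\end{equation}

We use $\int_p=\int d^3p/(2\pi)^3$, and $\langle\,\cdot\,\rangle$ for a spatial
average. For a $2\times2$ matrix, $|A|^2=\frac12{\rm tr}A^\dagger A$. A periodic
operator $Y$ acts as $Ye^{ipx}=\sum_qY_q(p)e^{i(p+q)x}$, with $q$ in the
reciprocal lattice. Its normalized trace per volume is
$\tau(Y)=\frac12\langle{\rm tr}\,Y(x,x)\rangle$, and
\begin{equation}
\|Y\|_2^2=\tau(Y^\dagger Y)=\sum_q\int_p|Y_q(p)|^2
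=\Big\langle\int d^3x\,|Y(x,y)|^2\Big\rangle_y .
\label{HS}
\end{equation}
The spectrum of $H$ is symmetric about zero. The usual sum over quasiparticle
energies at $T=0$ therefore gives the free energy density
\begin{equation}
\Omega[\Delta]=\lim_{\Lambda\to\infty}\Big\{\frac{\langle|\Delta|^2\rangle}{\lambda}
-\tau\Big[\theta(\Lambda-p)\big(\max(|H|,h)-\xi\big)\Big]\Big\},\qquad
\frac1\lambda=\int_{p<\Lambda}\frac1{2p^2}-\frac1{8\pi a},
\label{Omega}
\end{equation}
where $a$ is the scattering length and $|H|=\sqrt{H^2}$. The mean field ground
state minimizes $\Omega$.

For a constant condensate $\Delta_0>0$ we put
\begin{equation}
s=\Delta_0^2,\qquad \omega(s)=\Omega[\Delta_0],\qquad
\eps=\sqrt{\xi^2+s},\qquad \varphi(p)=\frac{\theta(\eps-h)}{2\eps}.
\end{equation}
The state is gapless if $h>\min\eps$. From now on $\Delta_0$ solves the gap
equation $\omega'(s)=0$,
\begin{equation}
\frac1{8\pi a}=\int_p\Big(\frac1{2p^2}-\varphi\Big).
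\label{gap}
\end{equation}

For an arbitrary $\Delta(x)$, the square of the Hamiltonian is
\begin{equation}
H^2=\eps^2+W,\qquad
W=\begin{pmatrix}|\Delta|^2-s&[p^2,\Delta]\\ [\Delta^*,p^2]&|\Delta|^2-s\end{pmatrix}.
\label{W}
\end{equation}
Here $\eps^2$ is a multiple of the unit matrix, and $W$ is a first order
differential operator. It vanishes only if $\Delta(x)$ equals $\Delta_0$ times a
constant phase.

Let $X=|H|-\eps$. Every smooth Bloch function $\psi$ satisfies
\begin{equation}
(\psi,W\psi)=2\re(\eps\psi,X\psi)+\|X\psi\|^2 .
\label{WX}
\end{equation}
For a plane wave, $W\psi=(|H|+\eps(p))X\psi$, so that $\|X\psi\|=O(1/p)$. Hence
\begin{equation}
\cX=\|X\eps^{-1/2}\|_2^2
\end{equation}
is finite. It vanishes only when $W=0$. We now write
$\max(|H|,h)=\eps+X+G(H^2)$, with $G(t)=(h-\sqrt t)_+$. Equation (\ref{WX}) for
plane waves gives the trace of $X$, and the gap equation cancels the divergent
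terms. The outcome is the exact identity
\begin{equation}
\Omega[\Delta]-\Omega[\Delta_0]
=\tfrac12\cX-\tau\big[G(H^2)-G(\eps^2)-G'(\eps^2)W\big].
\label{exact}
\end{equation}
The first term is the cost of deforming the pairs. The second is the gain of the
unpaired fermions.

For small fluctuations, $\Delta=\Delta_0+\eta$, we apply second order
perturbation theory in $W$ to Eq.~(\ref{Omega}). The derivative of
$\max(\sqrt t,h)$ at $t=\eps^2$ is $\varphi$, and the term linear in $W$ cancels
by the gap equation. This leaves
\begin{equation}
\Omega^{(2)}=\sum_q\Big\{\big[\Theta(q)+2sU(q)\big]\,|(\re\eta)_q|^2
+\Theta(q)\,|(\im\eta)_q|^2\Big\},
\label{second}
\end{equation}
\begin{equation}
U(q)=\int_p\frac{\varphi_p-\varphi_{p+q}}{\xi_{p+q}^2-\xi_p^2},\qquad
\Theta(q)=\frac12\int_p(\varphi_p-\varphi_{p+q})\,
\frac{\xi_{p+q}-\xi_p}{\xi_{p+q}+\xi_p}.
\label{kernels}
\end{equation}
The two coefficients in Eq.~(\ref{second}) are the static Higgs and Goldstone
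kernels. In the notation of \cite{Gubankova}, they begin as $C+Eq^2/3$ and
$Bq^2/3$. In particular, the Higgs mass term is $C=2sU(0)=2s\,\omega''(s)$.

\section{Analysis of local stability at $T=0$}

We use three criteria:\\
1. The state is a local minimum under uniform changes, $C>0$.\\
2. Both kernels are positive at every $q\neq0$, and no such mode grows in time.\\
3. $\Omega[\Delta]\ge\Omega[\Delta_0]$ for every profile $\Delta(x)$.

\medskip\noindent{\bf Result 1.} {\it Consider any gapless solution of the gap
equation.\\
a. If $\mu\ge0$, then $C<0$. In particular, every state with two Fermi surfaces
is unstable.\\
b. If $\mu<0$, there is one Fermi surface, of radius $k$. Criterion 1 holds
exactly when $k<k_*$, where $k_*$ is the unique zero, at given $\mu$ and
$\Delta_0$, of
\[
\int_{k_*}^\infty\frac{|\mu|-p^2}{\eps\,\xi^2}\,dp .
\]
Moreover, $k_*<0.55\sqrt{|\mu|}$.\\
c. If $\mu<0$, then $\Theta(q)>0$ for all $q\ne0$, and criterion 1 implies
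criterion 2.}

\paragraph{Uniform fluctuations.}
Since $\varphi$ depends only on $\xi^2+s$, we have
$\partial_s\varphi=(4p\xi)^{-1}\partial_p\varphi$. In a gapless state $\varphi$
vanishes near any zero of $\xi$. We may therefore integrate by parts, which
absorbs the Fermi surface terms:
\begin{equation}
U(0)=-\partial_s\int_p\varphi
=-\frac1{8\pi^2}\int_0^\infty\frac p\xi\,d\varphi
=-\frac1{16\pi^2}\int_{\eps>h}\frac{p^2+\mu}{\eps\,\xi^2}\,dp .
\label{U0}
\end{equation}
For $\mu\ge0$ the last integrand is positive. Two Fermi surfaces require
$\mu>0$, so part a follows. This answers the question of \cite{GSW}: only paired
momenta with $p^2<-\mu$ contribute to Eq.~(\ref{U0}) with a stabilizing sign.

In the rest of the paper $\mu<0$, and we choose units with $|\mu|=1$. Then
$\xi=1+p^2$ and $h^2=(1+k^2)^2+s$. At fixed $s$, $U(0)$ decreases with $k$ for
$k<1$ and is negative for $k\ge1$. At $k=0$ it equals $\int_p1/(4\eps^3)>0$.
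Thus it has exactly one zero. The ratio $\xi/\eps$ increases with $p$, so
replacing it by its value at $p=1$ can only raise $(1-p^2)\xi/\eps$. Hence $U(0)$
is at most a positive multiple of
\begin{equation}
4\int_k^\infty\frac{1-p^2}{(1+p^2)^3}\,dp={\rm arccot}\,k-\frac{k(3+k^2)}{(1+k^2)^2}.
\label{tri}
\end{equation}
At $k=0.55$ the two terms are $1.068$ and $1.071$, which proves part b. As a
check, the zero $k\approx0.548$ of Eq.~(\ref{tri}), inserted in the gap equation
at $s\to0$, gives the known tricritical coupling $1/k_Fa\approx2.37$
\cite{Parish,Lamacraft}. Here $n_1+n_2=k_F^3/3\pi^2$.

\paragraph{An angular average.}
Both kernels are controlled by the function
\begin{equation}
N(\alpha,\beta)=\frac12\int_{-1}^1\frac{dc}{1+\alpha+\sqrt{2\alpha\beta}\,c}
=\int_0^1\frac{dc}{1+\alpha-2\alpha\beta c^2/(1+\alpha)},
\end{equation}
for $\alpha\ge0$ and $0\le\beta\le1$. It is nondecreasing in $\beta$, and
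$N(0,\beta)=1$. It is also strictly decreasing in $\alpha$. Indeed, with
$\gamma=2\beta/(1+\alpha)^2$,
\begin{equation}
-(1+\alpha)^2\,\partial_\alpha N=\int_0^1\frac{1-\gamma c^2}{(1-\alpha\gamma c^2)^2}\,dc
\ge1-\frac{\gamma}{3(1-\alpha\gamma)^2}.
\end{equation}
The right side is positive, because
\[
\frac{\gamma}{(1-\alpha\gamma)^2}\le2\Big(\frac{1+\alpha}{1+\alpha^2}\Big)^2
\le\frac{3+2\sqrt2}{2}<3 .
\]

\paragraph{Goldstone kernel.}
In the term of $\Theta$ containing $\varphi_{p+q}$ we substitute $p\to-p-q$. The
integrand is $O(p^{-3})$, so the shift of the cutoff leaves no surface term.
Integrating over angles first,
\begin{equation}
\Theta(q)=\int_p\varphi_p\Big[1-N\Big(\frac{q^2}{2\xi_p},\frac{p^2}{\xi_p}\Big)\Big]>0 .
\label{Theta}
\end{equation}

\paragraph{Higgs kernel.}
We decompose $\varphi$ into step functions,
$\varphi(p)=-\int\theta(\kappa-p)\,d\varphi(\kappa)$. Then
\begin{equation}
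U(q)=-\int\chi(\kappa,q)\,d\varphi(\kappa),\qquad
\chi(\kappa,q)=\int_p\frac{\theta(\kappa-|p|)-\theta(\kappa-|p+q|)}{\xi_{p+q}^2-\xi_p^2}.
\end{equation}
To evaluate $\chi$ we use
\begin{equation}
\frac{\theta(\kappa-|p|)-\theta(\kappa-|p+q|)}{(p+q)^2-p^2}
=\int_0^1dt\;\delta\big(\kappa^2-t(1-t)q^2-|p+tq|^2\big).
\label{Feynman}
\end{equation}
Put $p_t=(\kappa^2-t(1-t)q^2)_+^{1/2}$ and $y=(1-2t)q$. On the support of the
delta function, $\xi_p+\xi_{p+q}=2\xi_\kappa+y^2+2yp_tc$, where $c$ is the cosine
of the angle between $p+tq$ and $q$. It follows that
$\chi(\kappa,0)=\kappa/(8\pi^2\xi_\kappa)$ and
\begin{equation}
\ell(\kappa,q)\equiv\frac{\chi(\kappa,q)}{\chi(\kappa,0)}
=\int_0^1dt\;\frac{p_t}{\kappa}\,
N\Big(\frac{y^2}{2\xi_\kappa},\frac{p_t^2}{\xi_\kappa}\Big).
\end{equation}
As $\kappa$ grows, $p_t/\kappa$ and $p_t^2/\xi_\kappa$ increase, while
$y^2/2\xi_\kappa$ decreases. So for $q\neq0$ the ratio $\ell$ is positive and
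strictly increasing in $\kappa$.

The function $\varphi$ jumps up at $\kappa=k$ and decreases afterwards. Therefore
\begin{equation}
U(q)-\ell(k,q)\,U(0)
=-\int\big[\ell(\kappa,q)-\ell(k,q)\big]\chi(\kappa,0)\,d\varphi(\kappa)>0 .
\label{Uq}
\end{equation}
If $C>0$, then $U(q)>0$ at every $q$, including $q=2k$. Together with
Eq.~(\ref{Theta}), this makes both kernels positive.

\paragraph{Time dependence.}
Growing modes are now excluded by the standard argument of Thouless
\cite{Thouless}. The fermions are in the ground state of $H-h$. The $2\times2$
inverse propagator of $\eta$ at complex frequency $z$ thus has the spectral form
\[
{\cal M}(q,z)={\cal M}(q,0)-z\int\frac{d\sigma(x)}{x-z},
\]
with a nonnegative matrix measure $d\sigma$ on the real line. For $\im z>0$ and
any vector $v\ne0$,
\begin{equation}
\im\frac{v^\dagger{\cal M}(q,z)v}{z}
=-\im z\,\Big[\frac{v^\dagger{\cal M}(q,0)v}{|z|^2}
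+\int\frac{v^\dagger d\sigma\, v}{|x-z|^2}\Big]<0 .
\end{equation}
Hence ${\cal M}$ is invertible in the upper half plane, and part c is proved.

Part c also holds at $T>0$. There $\varphi=\sinh x/[2\eps(\cosh x+\cosh(h/T))]$
with $x=\eps/T$, as in \cite{FHS}. This function decreases exactly where
\[
\cosh\frac hT<\frac{\sinh x\cosh x-x}{x\cosh x-\sinh x}.
\]
The right side increases with $x$, since the ratios $4^n/2n$ of the Taylor
coefficients of its numerator and denominator increase. So $\varphi$ has a single
maximum, and Eq.~(\ref{Uq}) applies with $k$ at that maximum.

\section{Analysis of global stability at $T=0$}

We turn to criterion 3. Nothing is now assumed about the size of
$\Delta(x)-\Delta_0$ or of its gradients.

\medskip\noindent{\bf Result 2.} {\it Let $\mu<0$ and $0<\mu_1\le10^{-4}|\mu|$,
and let $\Delta_0>0$ be a gapless solution of the gap equation. Then every smooth
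periodic $\Delta(x)$, on any lattice, satisfies
\begin{equation}
\Omega[\Delta]-\Omega[\Delta_0]\ \ge\ \tfrac15\,\cX\ \ge\ 0 .
\label{main}
\end{equation}
The two free energies are equal only if $\Delta(x)$ is $\Delta_0$ times a constant
phase. The window contains a solution for every coupling $1/k_Fa\ge150$ and every
polarization $0<(n_1-n_2)/(n_1+n_2)<1$.}

\medskip
This excludes LOFF crystals with any number of harmonics, soliton lattices,
vortex--antivortex lattices and phase separation on any scale.

We put $k_1^2=\mu_1=h-1$. Then $k<k_1\le0.01$ and $\xi\le\eps\le h\xi$. The task
is to show that the gain in Eq.~(\ref{exact}) never makes up for the cost. The
mechanism is that $W$ is local. It cannot act on the small Fermi sea without also
acting on the pairs, which fill a much larger volume of momentum space.

\paragraph{A bound that holds for every condensate.}
We have $\sigma^3H=\xi+K(x)$, where the matrix $K(x)$ is anti-Hermitian. Thus
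$\re(\psi,\sigma^3H\psi)\ge\|\psi\|^2$, and $|H|\ge1$.

Let $z=1-k_1^2$ and $(H\mp z)\psi=f$ in $L^2(\mathbb R^3)$. Kato's inequality
\cite{Kato} states that $\nabla^2|\psi|\ge\re(\psi^\dagger\nabla^2\psi)/|\psi|$,
where $|\psi|$ is the length of the spinor. The matrix $K$ drops out of the real
part, and we get $(-\nabla^2+k_1^2)|\psi|\le|f|$. Applying this twice gives
\[
|(H\mp z)^{-2}f|\le(p^2+k_1^2)^{-2}|f|\qquad\hbox{pointwise}.
\]
The kernel on the right has squared $L^2$ norm $1/(64\pi k_1^5)$. If $\psi$ has
energies in $\pm[1,h]$, then $\|(H\mp z)^2\psi\|\le4k_1^4\|\psi\|$, so that
$|\psi(x)|^2\le k_1^3\|\psi\|^2/4\pi$. Combining the two signs, every $\psi$ in
the spectral subspace $|H|\le h$ obeys
\begin{equation}
|\psi(x)|^2\le\frac{k_1^3}{2\pi}\,\|\psi\|^2 .
\label{point}
\end{equation}
For a real, bounded Lipschitz function $f$ with $\|\xi^{1/2}f\|<\infty$,
integration by parts gives
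\[
\|\xi^{1/2}(f\psi)\|^2=\re(f^2\psi,\sigma^3H\psi)+\|\,|\nabla f|\psi\|^2 .
\]
Using Eq.~(\ref{point}) for both $\psi$ and $H\psi$, we conclude that
\begin{equation}
\|\xi^{1/2}(f\psi)\|^2\le\frac{hk_1^3}{2\pi}\,\|\xi^{1/2}f\|^2\,\|\psi\|^2 .
\label{local}
\end{equation}

\paragraph{Reduction to one Fermi level.}
For $t\ge1$ we have $G(t)=\int(\zeta-t)_+\,d\nu(\zeta)$. The measure $\nu$ has
density $1/(4\zeta^{3/2})$ on $[1,h^2]$ and a point mass $1/2h$ at $h^2$. Its total
mass is $1/2$. For each $\zeta$ define
\[
P=\theta(\zeta-H^2),\qquad \Pi=\theta(\zeta-\eps^2),\qquad Q=P-\Pi .
\]
The operator $\Pi$ projects on a ball of radius $k_\zeta\le k$, with $k_\zeta=0$ if
the ball is empty. The blocks of $Q^2$ inside and outside the ball equal those of
$-Q$ and $Q$, respectively. Equation (\ref{exact}) therefore becomes
\begin{equation}
\Omega[\Delta]-\Omega[\Delta_0]=\tfrac12\cX-\int R_\zeta\,d\nu(\zeta),\qquad
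R_\zeta=-\tau(WQ)-\cT,\qquad \cT=\tau\big(|\eps^2-\zeta|\,Q^2\big).
\label{R}
\end{equation}
It is enough to prove that $R_\zeta\le0.6\,\cX$ for every $\zeta$.

\paragraph{Averaging over boosts.}
Let $w(x)=(1+|x|)e^{-|x|}$. Its Fourier transform is $g(p)=32\pi/\xi^3$, and
\begin{equation}
\int_pg=1,\qquad \|\xi^{3/2}w\|^2=32\pi,\qquad
\|\xi^{1/2}\nabla w\|^2=6\pi,\qquad \|\xi^{1/2}w\|^2=10\pi .
\label{moments}
\end{equation}
We spread an operator over momentum space by
\begin{equation}
\Phi(Y)=\int_ug(u)\,e^{iux}Ye^{-iux},\qquad
\Phi(Y)_q(p)=\int_{p'}g(p-p')\,Y_q(p').
\end{equation}
In position space, $\Phi(Y)(x,y)=w(x-y)Y(x,y)$.

A boost changes the first order operator $W$ only by a term linear in $u$, and
$g$ is even. Hence $\tau(WQ)=\tau(WZ)$, where $Z=\Phi(Q)$. At each Bloch momentum,
$Q$ is a finite combination of projectors on smooth functions. We apply
Eq.~(\ref{WX}) to the boosts of these functions and average over $u$. The terms
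grow at most like $u^2$, so the average converges. This gives
\begin{equation}
\tau(WQ)=2\re\tau(XZ\eps)+\tau(XZX).
\label{split}
\end{equation}

We shall repeatedly use the inequality
\begin{equation}
\xi_{p+p'}\le\xi_p\,M(p'),\qquad M(p')=1+|p'|+p'^2,
\label{Peetre}
\end{equation}
and we write $M_0=M(2k_1)\le1.0204$. Since $\Phi(P)\ge0$,
\[
Z\ge-\Phi(\Pi)\ge-\frac{k_1^3}{6\pi^2}M_0^3\,g(p)\ge-\frac{10^{-5}}{\eps}.
\]
Define $\tn{Y}=\|\xi^{1/2}\Phi(Y)\,\xi\|_2$. The Cauchy--Schwarz inequality in
Eq.~(\ref{split}) yields
\begin{equation}
R_\zeta\le2h^{3/2}\sqrt{\cX}\;\tn{Q}+10^{-5}\cX-\cT .
\label{Rbound}
\end{equation}

\paragraph{The cost of disturbing the Fermi sea.}
It remains to bound $\tn Q$ by $\cT$. We adapt the block decomposition used by
Frank, Lewin, Lieb and Seiringer for the Lieb--Thirring inequality at positive
density \cite{FLLS}. It relies on an argument of Rumin \cite{Rumin}. We give all
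the steps, because we need momentum weights and explicit constants.

Let $\Pi_-=\Pi$, and let $\Pi_+$ and $\Pi_>$ project on $k_\zeta\le p<2k_1$ and
on $p\ge2k_1$. Then
\begin{equation}
Q=\Pi_-Q\Pi_-+\Pi_+Q\Pi_++(\Pi_-Q\Pi_++\Pi_+Q\Pi_-)+\Pi_>Q(1-\Pi_>)+Q\Pi_> .
\label{blocks}
\end{equation}
We put $e(p)=|p^2-k_\zeta^2|$, $L=16k_1/\pi$, and
\[
t_\pm=\tau(e\,\Pi_\pm Q^2),\qquad t_>=\tau\big(e\,(1+p^2/2)\,\Pi_>Q^2\big).
\]
Since $|\eps^2-\zeta|\ge e\,(2+p^2)$, we have $t_-+t_++t_>\le\cT/2$.

\medskip\noindent{\it a. Diagonal blocks.}
The number of states per volume in $\Pi_\pm$ with $e\le y$ is at most $D_\pm y$,
where $D_-=k_1/4\pi^2$ and $D_+=2D_-$. Take any periodic operator with
$0\le Y\le\Pi_\pm$ and a unit spinor $v$. Let $\rho=v^\dagger Y(x,x)v$ and
$Y^y=\theta(e-y)Y\theta(e-y)$. The triangle inequality for the norm of
$Y^{1/2}\delta_xv$ gives
\[
v^\dagger Y^y(x,x)v\ge\big(\sqrt\rho-\sqrt{D_\pm y}\,\big)_+^2 .
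\]
The right side integrates over $y>0$ to $\rho^2/6D_\pm$. We sum over the
eigenvectors $v$ of $Y(x,x)$ and average over $x$, with the result
\begin{equation}
\langle|Y(x,x)|^2\rangle\le6D_\pm\,\tau(eY).
\label{Rumin}
\end{equation}
The same bound holds with $Yb$ on the left, for any function $0\le b(p)\le1$.
To see this, write $(Yb)(x,x)=Y(x,x)^{1/2}\,S\,(bYb)(x,x)^{1/2}$ with a contraction
$S$. Then $|(Yb)(x,x)|^2\le|Y(x,x)|\,|(bYb)(x,x)|$. Equation (\ref{Rumin}) applies
to both factors, and $\tau(e\,bYb)\le\tau(eY)$.

Now take $Y=\pm\Pi_\pm Q\Pi_\pm$, for which $\tau(eY)=t_\pm$. At fixed $p$, the
matrices $\Phi(Y)_q(p)$ are the Fourier coefficients of $(Yb)(x,x)$ with
$b(p')=g(p-p')$. On the support of $Y$ we have $b\le M_0^3g(p)$ and $|q|\le4k_1$.
Therefore
\[
\tn Y^2\le M(4k_1)\,M_0^6\;6D_\pm t_\pm\int_p\xi^3g^2 .
\]
The last integral is $32\pi$, and $M(4k_1)M_0^6<1.085^2$. The two blocks together
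contribute at most
\begin{equation}
1.085\big(\sqrt{3Lt_-}+\sqrt{6Lt_+}\big)\le3.26\sqrt{L(t_-+t_+)} .
\label{ba}
\end{equation}

\noindent{\it b. Transitions across the Fermi surface.}
Suppose $Y\Pi_>=0$. Minkowski's inequality and Eq.~(\ref{Peetre}) give
\begin{equation}
\tn Y^2\le32\pi M_0^2\sum_q\Big(\int_pM(p+q)^{1/2}\,|Y_q(p)|\Big)^2 .
\label{Mink}
\end{equation}
For $Y=\Pi_-Q\Pi_++\Pi_+Q\Pi_-$, the momenta $p$ and $p+q$ lie on opposite sides
of the Fermi surface, so $e_p+e_{p+q}=|(p+q)^2-p^2|$. By Eq.~(\ref{Feynman}), the
integral of $2/(e_p+e_{p+q})$ over such $p$ is at most $2D_-$. Also,
\[
\sum_q\int_p\tfrac12(e_p+e_{p+q})|Y_q(p)|^2=\tau(eY^2)\le t_-+t_+ .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}
\tn Y\le M_0^{3/2}\sqrt{L(t_-+t_+)}\le1.04\sqrt{L(t_-+t_+)} .
\label{bb}
\end{equation}

\noindent{\it c. Large outgoing momentum.}
For $Y=\Pi_>Q(1-\Pi_>)$ we use Eq.~(\ref{Mink}) again. The incoming momenta have
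measure $8k_1^3/6\pi^2$, and $M/e\le M_0/3k_1^2$ on the range of $\Pi_>$. Hence
\begin{equation}
\tn Y\le\big(\tfrac89M_0^3\,Lt_>\big)^{1/2}\le0.98\sqrt{Lt_>} .
\label{bc}
\end{equation}

\noindent{\it d. Large incoming momentum.}
For $Y=Q\Pi_>=P\Pi_>$, the columns of $Y(\cdot,y)$ and their $y$ derivatives lie
in the range of $P$. The kernel of $\Phi(Y)\xi$ is
\[
(\xi w)(x-y)\,Y(x,y)+2(\nabla w)(x-y)\cdot\nabla_yY(x,y)-w(x-y)\,\nabla_y^2Y(x,y),
\]
where $\xi w=4e^{-|x|}$. We apply Eq.~(\ref{local}) to each term at fixed $y$.
With Eqs.~(\ref{HS}) and (\ref{moments}),
\[
\tn Y\le\Big(\frac{hk_1^3}{2\pi}\Big)^{1/2}
\Big[\sqrt{32\pi}\,\|Y\|_2+2\sqrt{6\pi}\,\|Y|p|\|_2+\sqrt{10\pi}\,\|Yp^2\|_2\Big].
\]
On the range of $\Pi_>$ we have $e\ge3p^2/4\ge3k_1^2$. The squares of the three
norms are thus at most $t_>/3k_1^2$, $4t_>/3$ and $8t_>/3$. This gives
\begin{equation}
\tn Y\le\sqrt h\,\Big[\sqrt{\pi/3}+k_1\big(\sqrt\pi+\sqrt{5\pi/6}\big)\Big]\sqrt{Lt_>}
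\le1.06\sqrt{Lt_>} .
\label{bd}
\end{equation}

Adding Eqs.~(\ref{ba}), (\ref{bb}), (\ref{bc}) and (\ref{bd}), we obtain
\begin{equation}
\tn Q^2\le L\big(4.3\sqrt{t_-+t_+}+2.04\sqrt{t_>}\big)^2
\le23L\,\frac{\cT}{2}=\frac{184\,k_1}{\pi}\,\cT .
\end{equation}
For $k_1\le0.01$ this implies $h^3\tn Q^2\le0.59\,\cT$. Equation (\ref{Rbound})
now gives
\[
R_\zeta\le2\sqrt{0.59\,\cX\cT}-\cT+10^{-5}\cX\le0.6\,\cX .
\]
By Eq.~(\ref{R}), the free energy difference is at least $(0.5-0.3)\cX$. This is
Eq.~(\ref{main}). The case of equality follows because $\cX=0$ forces $W=0$.

\paragraph{The window in terms of densities.}
Let $0\le k\le0.009$ and $0\le s\le2\times10^{-5}$, and define $a$ by the gap
equation. On this rectangle $\mu_1\le k^2+s/2<10^{-4}$. The densities are given by
$n_1-n_2=k^3/6\pi^2$ and $n_2=\int_{p>k}(1-\xi/\eps)/2$, and
\[
0\le\frac1a-1\le\frac{2k^3}{3\pi}+\frac s{16}<10^{-5},\qquad
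n_2\ge\frac{s}{4h^2}\int_{p>k}\frac1{\xi^2}\ge\frac s{101}.
\]
Consider the continuous map $(k,s)\mapsto(ka,\,n_2a^3)$. Its first component
vanishes at $k=0$ and exceeds $0.0089$ on the opposite side of the rectangle. Its
second component vanishes at $s=0$ and exceeds $10^{-7}$ on the opposite side. By
the Poincar\'e--Miranda theorem, the two-dimensional intermediate value theorem,
the map takes every value in $[0,0.0089]\times[0,10^{-7}]$.

A gas with $0<k_Fa\le1/150$ has $ka\le2^{1/3}/150<0.0085$ and $n_2a^3<10^{-8}$, so
it is covered. Partial polarization forces $k>0$ and $s>0$. This completes the
proof of Result 2. A minimum at fixed chemical potentials is also a minimum of the
energy at its own densities, so the result holds at fixed densities as well.

\section{Vortex in the gapless phase}

The kernels of Sec.~3 also fix the outer size of a vortex. Unlike Results 1 and 2,
this application uses the leading order of the derivative expansion, and we do not
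bound its remainder.

For a uniform flow, $\Delta=\sqrt s\,e^{iqx}$, the operator $W$ is purely off
diagonal, and $\Omega=\omega(s)+q^2J(s)+\dots$ for any $s$. From
Eq.~(\ref{Theta}) and $N=1-\alpha(1-2\beta/3)+O(\alpha^2)$,
\begin{equation}
J(s)=s\int_{p>k}\frac{p^2+3}{12\,\eps\,\xi^2}.
\end{equation}
At fixed $\mu$ and $h$ we have $dk/ds=-1/(4k\xi_k)$, so that
\begin{equation}
J'(s)=\frac1{48\pi^2}\int_k^\infty\frac{p^2(p^2+3)(2\xi^2+s)}{\eps^3\xi^2}\,dp
+\frac{s\,k\,(k^2+3)}{96\pi^2h\,\xi_k^3}>0 .
\label{Jprime}
\end{equation}
Far from a singly quantized vortex, $q=1/r$, and gradients of the magnitude are of
higher order in $1/r$. Minimizing $\omega+J/r^2$ gives
\begin{equation}
|\Delta(r)|^2\simeq\Delta_0^2\Big(1-\frac{r_v^2}{r^2}\Big),\qquad
r_v^2=\frac{2J'(s)}{C}.
\end{equation}
This replaces the estimate $r_0^2=E/3C$ of \cite{Gubankova}. The length $r_v$ is
finite throughout the locally stable region and diverges at $k=k_*$.

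Now raise $h$ at fixed $\mu$ and $a$ through the threshold $h_c=\sqrt{1+s_c}$.
Below it, $r_v$ has a constant value $r_c$. Above it, the gap equation gives
$s-s_c=O(k^3)$, so that $k^2\simeq h_c(h-h_c)$. The terms linear in $k$ in
Eqs.~(\ref{U0}) and (\ref{Jprime}) are $-k/16\pi^2h_c$ and $s_ck/32\pi^2h_c$.
Therefore
\begin{equation}
\frac{r_v^2}{r_c^2}=1+\frac{1}{16\pi^2}
\Big(\frac1{U_c}+\frac{s_c}{2J'_c}\Big)\sqrt{\frac{h-h_c}{h_c}}+O(h-h_c),
\end{equation}
where $U_c$ and $J'_c$ are the positive threshold values of $U(0)$ and $J'$.

The growth predicted in \cite{Gubankova,GMS} thus begins as a square root, with
infinite slope. The expansion requires $r\gg r_v$ and $r\gg1/k$, so a measurement
at a fixed distance would see a rounded onset. It also omits the oscillatory
response of the Fermi surface, which was studied for the interaction of vortices
in \cite{Stojanovic}.

\section{Conclusion}

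We settled the linear stability of the uniform gapless states in the mean field
model with equal masses and contact attraction. States with $\mu\ge0$ are always
unstable. For $\mu<0$, a single integral decides stability at all wavelengths.
Two stable Fermi surfaces therefore require a change of the model, such as those
proposed in \cite{Forbes}, or effects beyond mean field.

For $\mu_1\le10^{-4}|\mu|$ we proved that the gapless superfluid has a lower free
energy than every nonuniform periodic condensate. The constant is not optimized,
and this window is much smaller than the gapless region found numerically in
\cite{Gubankova}. In the rest of that region we exclude every linear instability,
but not a first order transition to a nonuniform state.

It would be interesting to extend the global bound up to the superfluid--normal
boundary. A second task is to include quantum fluctuations. They change the
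effective couplings even in the BEC limit, where the dimer scattering length is
$0.6a$ rather than the mean field value $2a$ \cite{Petrov}.

\end{document}
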